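\documentclass[12pt]{article}
\title{Hyperplane arrangements and uniform boundedness of torsion in characteristic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}[subsection]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Example}[Def]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\owari}{\hfill$\square$\medskip}

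\begin{document}
\maketitle

\begin{abstract}
The rank one local systems with nonzero first cohomology on the
complement of a hyperplane arrangement form a finite union of
torsion translates of subtori. We prove that for an arrangement
defined over a number field, the orders of these translates, isolated
points included, are bounded in terms of the degree of the field
alone. Consequently, apart from torsion at finitely many primes which
do not depend on the arrangement, the first twisted Betti number is
determined by the intersection lattice. Over $\bbQ$ the orders are at
most $20$, and only the primes $2$, $3$ and $5$ have to be excluded.
For an arbitrary real arrangement, every component of positive
dimension has order at most three.\\
{\bf MSC-class}: 32S22 (Primary) 14F35, 14H50, 55N25 (Secondary)\\
{\bf Keywords}: Arrangements, Local systems, Characteristic varieties, Pencils.
\end{abstract}

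\section{Introduction}
\label{sec:intro}

The structure theorem for characteristic varieties describes how the
cohomology of a rank one local system depends on its monodromy.
Let $\calA$ be a complex hyperplane arrangement with complement
$\sfM=\sfM(\calA)$. A character $\chi\in\Hom(\pi_1(\sfM),\bbC^*)$
defines a local system $\calL_\chi$, and for $r\geq1$ we put
$$
\calV_r(\calA)=\{\chi\mid \dim H^1(\sfM,\calL_\chi)\geq r\}.
$$

\begin{Thm}
{\normalfont\bf (\cite{ara, acm})}
Every irreducible component of $\calV_r(\calA)$ is the translate of a
subtorus, possibly a point, by a character of finite order.
\end{Thm}

The smallest order of a character in a component will be called the
{\it order} of the component. The components of $\calV_1(\calA)$ of
order one are well understood. They are the exponentials of the
components of the resonance variety, so they are determined by the
intersection lattice $L(\calA)$ \cite{cs, ly}, and they are described
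by multinets \cite{fy}. Let $\mathcal{T}(\calA)$ be the set of those
which have positive dimension.

Components of higher order do occur. Suciu \cite{suc-tr} found a
one-dimensional component of order two for a real arrangement, and
Cohen \cite{coh} found components of every order $m$ for arrangements
defined over $\bbQ(e^{2\pi\sqrt{-1}/m})$. Translated components of
positive dimension come from multiple fibers of pencils \cite{dim},
and Denham and Suciu \cite{ds} construct them by deleting a line from
a multinet. Whether $L(\calA)$ determines the components of higher
order, and hence $\dim H^1(\sfM,\calL_\chi)$, is a long-standing
problem \cite{suc-en}. For a real arrangement this dimension can be
computed from the chambers by Yoshinaga's twisted minimal chain
complex \cite{yos}, but that complex uses more than the lattice.
Recently Xie, Yu and Zheng \cite{xyz} treated the characters attached
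to the Milnor fiber of an essential line arrangement, which take the
same value on all meridians. They proved that such a character has
order at most five if it lies in $\calV_1(\calA)$.

For general characters, Cohen's examples rule out an absolute bound.
The purpose of this paper is to show that the only source of
unboundedness is the field of definition. We say that $\calA$ is
{\it defined over} a subfield $K\subset\bbC$ if each hyperplane has an
equation with coefficients in $K$.

\begin{Thm}
\label{thm:main}
{\normalfont\bf (Uniform boundedness)}
For each $D\geq1$ there is an integer $B=B(D)=O(D2^D)$ with the
following property. If $\calA$ is defined over a number field of
degree at most $D$, then the order of every irreducible component of
every $\calV_r(\calA)$ divides $\lcm(1,2,\ldots,B)$.

The same holds, with a constant $B=B(p,D)$, if $\calA$ is defined over
a field which embeds in an extension of $\bbQ_p$ of degree $D$.
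\end{Thm}

Neither the dimension nor the number of hyperplanes enters the bound.
The statement is similar in form to Merel's theorem on torsion points
of elliptic curves \cite{mer}. Its proof also gives a positive answer
to the combinatorial problem outside a fixed set of primes.

\begin{Thm}
\label{thm:comb}
Let $\calA$ and $B$ be as above, and let $\chi\neq1$ be a character
whose image contains no root of unity of prime order at most $B$. Then
\begin{equation}
\label{eq:comb}
\dim H^1(\sfM,\calL_\chi)=
\max\{\dim T-1\mid T\in\mathcal{T}(\calA),\ \chi\in T\},
\end{equation}
where $\max\emptyset=0$. In particular, this dimension is determined
by $L(\calA)$.
\end{Thm}

For real arrangements the constants are small.

\begin{Thm}
\label{thm:real}
\begin{itemize}
\item[{\normalfont (i)}] If $\calA$ is defined over $\bbR$, then every
component of $\calV_r(\calA)$ of positive dimension has order at most
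$3$.
\item[{\normalfont (ii)}] If $\calA$ is defined over $\bbQ$, then every
isolated point of $\calV_r(\calA)$ has order at most $20$. Moreover
{\normalfont(\ref{eq:comb})} holds for every $\chi\neq1$ whose image
contains no root of unity of order $2$, $3$ or $5$.
\end{itemize}
\end{Thm}

Thus for a rational arrangement, the first Betti number of every
abelian cover of degree prime to $30$ is combinatorial. We do not
settle the combinatorial problem for the remaining characters, and we
do not know whether $3$ and $20$ are sharp.

In \S\ref{sec:pencil} we reduce to line arrangements by the Lefschetz
theorem and recall the relation between characters and pencils.

In \S\ref{sec:galois} we show that the cohomology of a character of
large finite order comes from a single pencil. For holomorphic
one-forms $u$ on the cyclic cover, we let the Galois group act on the
class $u\cup\bar u$. This class is also the starting point of
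\cite{xyz}; for the Galois invariance of characteristic varieties see
\cite{suc-pro}. For classes with residues, we use the inner unramified
components of Artal Bartolo \cite{art}. Their holonomy is the
invariant studied in \cite{afg, gv}.

In \S\ref{sec:flex} we prove that a component of high multiplicity in
a pencil has a flex of high order at each base point. Pl\"ucker's
formula, together with Klein's formula in the real case, then forces
it to be a line. Flexes and Hessians were used in \cite{py, yuz} to
bound the number of completely reducible members of a pencil.

In \S\ref{sec:line} we bound the multiplicity of a line. The same
local estimate gives power sum identities among points of the line,
and these have no solution in $\bbR$ or in a $p$-adic field once the
multiplicity is large. The theorems are proved in \S\ref{sec:proof},
except for a short enumeration which is given in the appendix
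\S\ref{sec:app}.

\section{Characters and pencils}
\label{sec:pencil}

\subsection{Basic constructions}

Adding the hyperplane at infinity if necessary, we regard $\calA$ as a
projective arrangement defined over $K$. In dimension one $\pi_1(\sfM)$
is free and our theorems are trivial. In dimension at least two, a
generic plane section induces an isomorphism of fundamental groups
\cite{hl}, and the plane can be chosen over $K$ because $K$ is
infinite. Since $H^1(\sfM,\calL_\chi)$ depends only on $\pi_1(\sfM)$
and $\chi$, we assume from now on that $\calA$ is a line arrangement in
$\bbP^2$.

\begin{Def}\normalfont
A {\it pencil} on $\sfM$ is a nonconstant morphism
$f:\sfM\rightarrow\bbP^1$ with connected general fiber. It is given by
two coprime forms of some degree $d$, and we write $G_b$ for the member
over $b\in\bbP^1$. Put $m(b)=\infty$ if all components of $G_b$ belong
to $\calA$, and call $b$ a {\it puncture}. Otherwise let $m(b)$ be the
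greatest common divisor of the multiplicities of the components of
$G_b$ which do not belong to $\calA$. We call $b$ a {\it cone point} if
$1<m(b)<\infty$. Finally, put
$$
\delta=\delta(f)=\sum_{b\in\bbP^1}\left(1-\frac1{m(b)}\right)-2.
$$
\end{Def}

The orbifold group $\Pi_f$ has one generator $\gamma_b$ for each
puncture and each cone point. The relations are $\prod\gamma_b=1$, and
$\gamma_b^{m(b)}=1$ at the cone points. The map $f$ induces a
surjection $\pi_1(\sfM)\rightarrow\Pi_f$. The number $-\delta$ is the
orbifold Euler characteristic, and the following facts are classical.
If $\delta<0$, then $\Pi_f$ is finite. If $\delta=0$, then $m(b)\leq6$
at every cone point. If $\delta>0$, then $\delta\geq1/42$.

For a character $\rho$ of $\Pi_f$, let $s(\rho)$ be the number of
punctures plus the number of cone points with $\rho(\gamma_b)\neq1$.
For $\rho\neq1$, an Euler characteristic computation gives
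$\dim H^1(\Pi_f,\rho)=s(\rho)-2$. Hence $s(\rho)\geq3$ implies
$\delta\geq0$, and for every $\rho$ we have
\begin{equation}
\label{eq:lower}
\dim H^1(\sfM,\calL_{f^*\rho})\geq s(\rho)-2.
\end{equation}
Let $T_f$ be the torus of characters which are trivial at all cone
points. It is a point if there is at most one puncture. Otherwise its
dimension is the number of punctures minus one. The function $s$ is
constant on each coset $\rho T_f$, and the smallest order of an element
of $\rho T_f$ is the least common multiple of the orders of
$\rho(\gamma_b)$ over the cone points.

\subsection{Classical results}

\begin{Thm}{\normalfont \cite{ara, dim, acm}}
\label{thm:acm}
An irreducible component of $\calV_r(\calA)$ is either an isolated
torsion point, or has the form $f^*(\rho T_f)$ for a pencil $f$ with at
least two punctures and a character $\rho$ with $s(\rho)\geq r+2$.
\end{Thm}

By a {\it fibration} of a smooth projective surface we mean a morphism
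onto a smooth curve with connected fibers. A fibration is determined by
the class of a fiber, so a surface has only countably many.

\begin{Thm}
\label{thm:fib}
Let $Y$ be a smooth complex projective surface.
\begin{itemize}
\item[{\normalfont (i)}] {\normalfont (Castelnuovo--de Franchis, see
\cite{bhpv})} Two linearly independent holomorphic one-forms on $Y$
with zero wedge product are pulled back by a fibration onto a curve of
genus at least two.
\item[{\normalfont (ii)}] {\normalfont (Totaro \cite{tot})} Suppose
that three or more pairwise disjoint connected effective divisors on
$Y$ have proportional classes in $H^2(Y,\bbQ)$. Then they are rational
multiples of fibers of one fibration.
\end{itemize}
\end{Thm}

Let $\Gamma\subset\bbP^2$ be an irreducible curve of degree $c\geq2$,
geometric genus $g$ and class $c^*$. For a branch of $\Gamma$, let $u$
be its multiplicity and $u+v$ its intersection number with its tangent
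line. With sums taken over all branches, Pl\"ucker's formulas are
\begin{equation}
\label{eq:plucker}
c^*=2g-2+2c-\sum(u-1),\qquad \sum(2u+v-3)=3(c+2g-2).
\end{equation}
Suppose that $\Gamma$ is real. Put $\varepsilon=1$ if the center of the
branch is real and $\varepsilon=0$ otherwise, and define
$\varepsilon'$ in the same way from the tangent line. Klein's formula,
in Schuh's form for arbitrary singularities \cite{vir, wal}, is
\begin{equation}
\label{eq:klein}
c^*-c=\sum(\varepsilon'v-\varepsilon u).
\end{equation}
Only finitely many terms of these sums are nonzero.

\section{Galois action on cyclic covers}
\label{sec:galois}

The goal of this section is the following theorem. Here $\zeta_N$
denotes a primitive $N$-th root of unity.

\begin{Thm}
\label{thm:galois}
Let $\calA$ be defined over $K$, and let $\chi\in\calV_1(\calA)$ have
finite order $N$ with $[K(\zeta_N):K]\geq3$. Then there are a pencil
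$f$ and a character $\rho$ of $\Pi_f$ such that
$$
\chi=f^*\rho\quad\mbox{and}\quad\dim H^1(\sfM,\calL_\chi)=s(\rho)-2.
$$
\end{Thm}

\subsection{The cyclic cover}

Let $\alpha_1,\ldots,\alpha_n$ be equations over $K$ of the lines.
Choose integers $w_i$ with sum zero such that $\chi$ takes the value
$\zeta_N^{w_i}$ on the $i$-th meridian. The equation
$y^N=\prod\alpha_i^{w_i}$ defines a connected unramified cover
$\sfM'\rightarrow\sfM$, which is a torsor under the group scheme
$\bmu_N$ over $K$. There is a faithful character $\lambda$ of the deck
group such that $H^1(\sfM,\calL_\chi)$ is the eigenspace
$H^1(\sfM')_\lambda$. Cohomology has complex coefficients unless
otherwise stated.

Let $S$ be the blow-up of $\bbP^2$ at the points lying on at least
three lines. Then $S\setminus\sfM$ has simple normal crossings, its
components are isomorphic to $\bbP^1_K$, and its nodes are
$K$-rational. Let $Y_0$ be the normalization of $S$ in $\sfM'$. It has
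cyclic quotient singularities, lying over nodes at which the cover is
ramified. Let $Y$ be its minimal resolution. Then $Y$ and the action of
$\bmu_N$ are defined over $K$. The space $H^2(Y)$ is the orthogonal sum
of $H^2(Y_0)$ and the span of the exceptional curves, which are
rational, and the invariant part of $H^2(Y_0)$ is $H^2(S)$. We have an
equivariant exact sequence
\begin{equation}
\label{eq:residue}
0\rightarrow H^1(Y)\rightarrow H^1(\sfM')
\stackrel{\mathrm{res}}{\longrightarrow}
\bigoplus_{C}\bbC\cdot C\rightarrow H^2(Y),
\end{equation}
where $C$ runs over the irreducible components of $Y\setminus\sfM'$.

\subsection{Holomorphic forms}

\begin{Lemma}
\label{lem:hol}
Let $u\neq0$ be a holomorphic one-form on $Y$ with character $\lambda$
or $\lambda^{-1}$. Then $u$ is pulled back by a fibration onto a curve
of genus at least two.
\end{Lemma}

\pf
The class $u\cup\bar u$ is invariant and vanishes on rational curves.
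Hence it lies in $H^2(S)$.

By hypothesis there is $\sigma\in\mathrm{Aut}(\bbC/K)$ with
$\sigma(\zeta_N)\neq\zeta_N^{\pm1}$. Since $Y$ is defined over $K$,
$\sigma$ acts on the \'etale cohomology ring $H^*(Y,\bbQ_2)$. Fix an
embedding $\bbQ_2\subset\bbC$. By the comparison theorem we obtain a
$\bbC$-linear ring automorphism of $H^*(Y)$, again denoted by $\sigma$.
Conjugation by $\sigma$ raises deck transformations to a power which is
not $\pm1$ modulo $N$. So $\sigma(u)$ is an eigenvector whose character
is different from $\lambda^{\pm1}$. On the other hand $H^2(S)$ is
spanned by classes of curves defined over $K$, so $\sigma$ acts on it
by a nonzero scalar. Thus $u\cup\bar u$ is a multiple of
$\sigma(u)\cup\sigma(\bar u)$, and
$$
u\cup\bar u\cup\sigma(u)=0.
$$
Write $\sigma(u)=u_1+\bar u_2$ with $u_1,u_2$ holomorphic. Separating
Hodge types and conjugating, we get $u\cup\bar u\cup u_i=0$ for
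$i=1,2$. Therefore $\int_Y u\wedge u_i\wedge\overline{u\wedge u_i}=0$,
that is, $u\wedge u_i=0$. At least one $u_i$ is nonzero, and it is
independent of $u$ because its character is not $\lambda^{\pm1}$. Now
apply Theorem \ref{thm:fib} (i).
\owari

\subsection{Residues}

Call a component of $S\setminus\sfM$ {\it inner} if $Y\rightarrow S$ is
\'etale over a neighborhood of it. Let $I$ be the union of the inner
components and $\tilde I$ its preimage in $Y$.

\begin{Lemma}
\label{lem:res}
Let $\Delta$ be the residue of a class in $H^1(\sfM')_\lambda$. Then
$\Delta$ is supported on $\tilde I$. If its part $\Delta_Z$ on a
connected component $Z$ of $\tilde I$ is nonzero, then $Z$ and its
translates are the supports of fibers of one fibration of $Y$, and
$\Delta_Z$ is a multiple of a fiber.
\end{Lemma}

\pf
As $\lambda$ is faithful, a curve which appears in $\Delta$ has trivial
stabilizer. Suppose that it dominates a component $C$ of
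$S\setminus\sfM$. Then the cover is unramified and completely split
over the generic point of $C$. A small loop in $C$ around a node is a
meridian of the other component through that node, so this component is
unramified as well. Hence $C$ is inner.

The exceptional curves of $Y\rightarrow Y_0$ are disjoint from
$\tilde I$ and have negative definite intersection matrix. Since
$\Delta$ is zero in $H^2(Y)$, they do not appear in $\Delta$. This
proves the first assertion. It also shows that $\Delta_Z$ is orthogonal
to every component of $Z$.

Let $H$ be the stabilizer of $Z$. We claim that $H\subset\bmu_N(K)$.
Indeed $\tilde I\rightarrow I$ is a $\bmu_N$-torsor over $K$. Its
restriction to a component $\bbP^1_K$ is pulled back from
$\mathrm{Spec}\,K$, so its fibers over any two $K$-points of that
component are canonically isomorphic over $K$. The holonomy along a
closed chain of components is therefore a $K$-automorphism of the
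torsor over a node, that is, an element of $\bmu_N(K)$. These
holonomies generate $H$.

Since $\zeta_N\notin K$, some translate of $Z$ is disjoint from $Z$. By
the Hodge index theorem, no divisor supported on $Z$ has positive
square. The intersection matrix of $Z$ is thus negative semidefinite,
with $\Delta_Z$ in its kernel. Because $Z$ is connected, the
Perron--Frobenius theorem shows that the kernel is spanned by an
effective divisor $\Phi$ with support $Z$. The group $H$ fixes $\Phi$
and acts on $\Delta_Z$ through $\lambda$, so $H$ is trivial. We obtain
$N\geq3$ disjoint translates of $\Phi$, each of square zero. Their
classes are proportional by the Hodge index theorem, and Theorem
\ref{thm:fib} (ii) applies.
\owari

\subsection{Construction of the pencil}

We now prove Theorem \ref{thm:galois}. First we check that all the
fibrations given by the two lemmas coincide.

By Lemma \ref{lem:hol}, the space of holomorphic forms with character
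$\lambda$ is a countable union of subspaces, each pulled back by one
fibration. So it is equal to one of them. The same holds for
$\lambda^{-1}$. If $u$ and $u'$ have characters $\lambda$ and
$\lambda^{-1}$, then $u\wedge u'$ is an invariant holomorphic two-form.
It vanishes because the invariant part of $H^2(Y)$ is spanned by
classes of curves. Hence $u$ and $u'$ define the same fibration. Next,
the fibers $Z$ of Lemma \ref{lem:res} consist of rational curves, so
they are contracted by every fibration onto a curve of positive genus.
Finally, two such fibers are disjoint or equal.

So there is a single fibration $h:Y\rightarrow C$, and it is preserved
by the deck group. Put $C^\circ=h(\sfM')$. By Lemma \ref{lem:res}, the
residue of a class in $H^1(\sfM')_\lambda$ is the pull back of a
divisor on $C\setminus C^\circ$ with character $\lambda$. This divisor
has degree zero since $\lambda\neq1$, so it is the residue of a class
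in $H^1(C^\circ)_\lambda$. Also $H^1(Y)_\lambda=h^*H^1(C)_\lambda$ by
the Hodge decomposition. Now (\ref{eq:residue}) gives
$$
h^*:H^1(C^\circ)_\lambda\stackrel{\cong}{\longrightarrow}H^1(\sfM')_\lambda.
$$
As this space is nonzero, the deck group acts faithfully on $C$. The
quotient curve is dominated by $S$, so it is $\bbP^1$, and $h$ descends
to a pencil $f:\sfM\rightarrow\bbP^1$. Since $\sfM'\rightarrow\sfM$ is
unramified, the ramification index of $C\rightarrow\bbP^1$ over
$b\in f(\sfM)$ divides $m(b)$. Thus the cover $C\rightarrow\bbP^1$
defines a character $\rho$ of $\Pi_f$ with $f^*\rho=\chi$, and
$\dim H^1(C^\circ)_\lambda=s(\rho)-2$.
\owari

\section{Flexes at the base points}
\label{sec:flex}

In this section and the next, $f$ is a pencil of degree $d$ with
$\delta>0$.

\subsection{The pencil near a base point}

\begin{Lemma}
\label{lem:base}
Every base point lies on at least three lines of $\calA$, and $f$
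extends to a fibration of the surface $X$ obtained by blowing up each
base point once.
\end{Lemma}

\pf
Resolve $f$ by successively blowing up points of indeterminacy, and let
$E$ be an exceptional curve on which no further point is blown up. Then
$f|_E$ has some degree $a\geq1$. Let $k$ be the number of points where
$E$ meets the rest of the total transform of $\calA$. Any other point
of $E$ lies over a point $b$ with $m(b)<\infty$, and its ramification
index is divisible by $m(b)$. The Riemann--Hurwitz formula gives
$-2\geq a\delta-k$, so $k\geq3$.

After the first blow-up of a point, the total transform of $\calA$ has
normal crossings above that point. Any later exceptional curve would
have $k\leq2$. Hence $E$ comes from a point of $\bbP^2$, and $k$ is the
number of lines through this point.
\owari

In particular the base points are $K$-rational, and all members have
the same multiplicity $a_P$ at a base point $P$. Take affine
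coordinates $(x,y)$ centered at $P$ and put $y=tx$. Then $(x,t)$ are
coordinates on $X$, in which the exceptional curve is $x=0$. We write
$f=G/G'$, where $G,G'$ are equations of any two distinct members.

\begin{Lemma}
\label{lem:contact}
Let $l_P=\lceil a_P\delta\rceil$. Near any point of the exceptional
curve at which $f$ is finite, we have $f(x,t)=f(0,t)+O(x^{l_P})$.
\end{Lemma}

\pf
Let $\theta=x\partial_x+y\partial_y$ and $J=G'\theta G-G\theta G'$. Up
to a scalar, $J$ does not depend on the two members chosen. If an
irreducible polynomial $F$ occurs in $G_b$ with multiplicity $\mu$,
then $F^{\mu-1}$ divides $J$. If $F$ defines a line through $P$, then
$\theta F=F$, so $F^\mu$ divides $J$. Every other component through $P$
has $\mu\geq m(b)$, and hence $\mu-1\geq\mu(1-1/m(b))$. Thus $G_b$
contributes to $J$ a factor which vanishes at $P$ to order at least
$a_P(1-1/m(b))$. These factors are pairwise coprime, so $J$ vanishes at
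$P$ to order at least $a_P(\delta+2)$. In the coordinates $(x,t)$ we
have $\theta=x\partial_x$, and $G'$ is $x^{a_P}$ times a unit.
Therefore $x\partial_xf=J/G'^2=O(x^{l_P})$.
\owari

Fix a cone point $b$ and put $m=m(b)$. By a {\it nonlinear branch} we
mean a branch of an irreducible component of $G_b$ of degree at least
two.

\begin{Lemma}
\label{lem:branch}
A nonlinear branch at a base point satisfies $v\geq m\delta u$. If
$\calA$ and $G_b$ are real and the tangent line of the branch is not
real, then $v\geq2m\delta u$.
\end{Lemma}

\pf
We may assume that $b=0$ and that the tangent line is $y=0$. Let $k$ be
the sum of the multiplicities of the nonlinear branches at $P$ with
this tangent. Each of them occurs in $G_b$ at least $m$ times, so
$km\leq a_P$. In the second case the conjugate branches have a
different tangent, so $2km\leq a_P$. It is therefore enough to prove
$v/u\geq l_P/k$.

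Near $(x,t)=(0,0)$, the equation $f=0$ has $k$ distinct nonzero Puiseux
solutions $t=\tau_i(x)$, with multiplicities $\mu_i>0$, and possibly
the solution $t=0$. A branch with invariants $(u,v)$ gives $u$
solutions of order $v/u$. For $j\geq1$, Lemma \ref{lem:contact} gives
$$
\sum_{i=1}^k\mu_i\tau_i(x)^j=
\frac1{2\pi\sqrt{-1}}\oint_{|t|=\epsilon}t^j\,\frac{\partial_tf}{f}\,dt
=O(x^{l_P}),
$$
because the integral vanishes at $x=0$. Let $\kappa$ be the smallest
order of the $\tau_i$, and let $c_i$ be the coefficient of $x^\kappa$
in $\tau_i$. Since the $\mu_i$ are positive, the Vandermonde
determinant shows that $\sum\mu_ic_i^j\neq0$ for some $j\leq k$. Hence
$k\kappa\geq l_P$.
\owari

\subsection{Pl\"ucker's formula}

Suppose that $G_b$ has an irreducible component $\Gamma$ of degree
$c\geq2$ and geometric genus $g$. Let $g+\eta$ be the arithmetic genus
of its strict transform $\tilde\Gamma\subset X$. Write $\sum'$ for a
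sum over the branches of $\Gamma$ at base points. Since $\tilde\Gamma$
lies in a fiber we have $\tilde\Gamma^2\leq0$, and adjunction gives
\begin{equation}
\label{eq:adj}
2g-2+2\eta\leq K_X\cdot\tilde\Gamma={\sum}'u-3c.
\end{equation}
In (\ref{eq:plucker}) each term $2u+v-3$ is nonnegative and is at least
$v-u$. So $\sum'(v-u)\leq3\sum'u-6c$, that is,
\begin{equation}
\label{eq:flex}
{\sum}'(v-4u)\leq-6c.
\end{equation}
Comparing this with Lemma \ref{lem:branch}, we obtain the following
result.

\begin{Thm}
\label{thm:linear}
If $b$ is a cone point with $m(b)\delta\geq4$, then $G_b$ is a union of
lines.
\end{Thm}

If $f$ has at least two punctures, then $m(b)\delta\geq m(b)-1$.
Theorem \ref{thm:acm} now gives a partial converse to the construction
of \cite{ds}, valid for all complex arrangements.

\begin{Cor}
Suppose that a component of $\calV_r(\calA)$ of positive dimension has
order divisible by a prime $\geq5$. Then its pencil has at least three
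members which are unions of lines.
\end{Cor}

\subsection{Klein's formula}

\begin{Thm}
\label{thm:reallinear}
Let $\calA$ be real. If $b$ is a cone point with $m(b)\delta\geq3$,
then $G_b$ is a union of lines.
\end{Thm}

\pf
The base points are real, so complex conjugation acts on $X$, and every
curve on $X$ is linearly equivalent to its conjugate. In particular
conjugation permutes the fibers. If it moved $G_b$, then $G_b$ would
contain no line of $\calA$. Its equation would be an $m$-th power
$F^m$, and the pencil spanned by $F^m$ and $\bar F^m$ would have
disconnected general fiber. So $G_b$ is real.

Suppose that $\Gamma$ is a nonlinear component of $G_b$. If $\Gamma$
were not real, then $\tilde\Gamma^2$, being the intersection number of
$\tilde\Gamma$ with its conjugate, would be nonnegative. By Zariski's
lemma the fiber would be a multiple of $\tilde\Gamma$, although it also
contains the conjugate curve. So $\Gamma$ is real.

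Combining (\ref{eq:klein}) with the first formula in
(\ref{eq:plucker}), we have
$$
\sum(\varepsilon'v-\varepsilon u+u-1)=2g-2+c.
$$
A term is negative only if the center is real and the tangent is not,
and then it equals $-1$. Such a branch shares its center with its
conjugate. A point of $\tilde\Gamma$ with $k\geq2$ branches contributes
at least $k-1\geq k/2$ to $\eta$. Hence the terms away from the base
points have sum at least $-2\eta$. By (\ref{eq:adj}),
\begin{equation}
\label{eq:realflex}
{\sum}'(\varepsilon'v-1)\leq{\sum}'u-2c.
\end{equation}
Write $\sum'u=U_1+U_0$, where $U_1$ comes from the branches with real
tangent and $U_0$ from the others. By Lemma \ref{lem:branch}, the
former have $v\geq3u$ and the latter have $v\geq6u$. So
(\ref{eq:realflex}) gives $2U_1-U_0\leq U_1+U_0-2c$, whence $U_1<2U_0$.
But (\ref{eq:flex}) gives $-U_1+2U_0<0$. This is a contradiction.
\owari

\section{Multiplicities of lines}
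\label{sec:line}

Let $\calA$ be defined over $K$, and assume that $d\geq2$. This holds
whenever $f$ has a cone point. Suppose that a member $G_b$ is a union
of lines, and let $\Lambda$ be one of them, with multiplicity $\mu$.

\subsection{Power sum identities}

\begin{Lemma}
\label{lem:power}
There are a finite set $\Sigma\subset K$, distinct elements
$x_1,\ldots,x_k\in\Sigma$ with $k\geq2$, and integers $\nu(z)$ for
$z\in\Sigma$, with the following properties.
\begin{itemize}
\item[{\normalfont (i)}] $\nu(x_j)=-\mu$, and $\nu(z)>0$ for all other
$z\in\Sigma$.
\item[{\normalfont (ii)}] $\sum_{z\in\Sigma}\nu(z)=-\mu$.
\item[{\normalfont (iii)}] For every $j$ and every integer $i$ with
$1\leq i<\mu\delta$,
$$
\sum_{z\in\Sigma\setminus\{x_j\}}\frac{\nu(z)}{(z-x_j)^i}=0.
$$
\end{itemize}
\end{Lemma}

\pf
A line contained in $G_b$ meets another member $G'$ only at base
points, with multiplicity $a_P$ at $P$. If it contained only one base
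point, then $a_P=d$, and all members would be unions of lines through
$P$. Since $d\geq2$, this contradicts connectedness. So every line of
$G_b$ contains at least two base points, and is defined over $K$.

Choose affine coordinates over $K$ such that $\Lambda=\{y=0\}$ and its
point at infinity lies neither on $G'$ nor on another line of $G_b$.
Write
$$
f=G_b/G'=y^\mu R(x)+O(y^{\mu+1}).
$$
The function $R$ is a polynomial of degree $d-\mu$ divided by one of
degree $d$. Let $\Sigma$ be the set of its finite zeros and poles, and
let $\nu(z)$ be its order at $z$. Then $\Sigma\subset K$ and (ii)
holds. The poles can only be at the base points $P_j=(x_j,0)$.

Put $y=t(x-x_j)$. The coefficient of $t^\mu$ in $f$ is
$(x-x_j)^\mu R(x)$. On the exceptional curve, $f$ vanishes at $t=0$ to
order exactly $\mu$, because the other lines of $G_b$ through $P_j$
have other directions. Lemma \ref{lem:contact} therefore gives
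$$
(x-x_j)^\mu R(x)=c_j+O\left((x-x_j)^{l_{P_j}}\right),\qquad c_j\neq0.
$$
This proves (i). As $l_{P_j}\geq a_{P_j}\delta\geq\mu\delta$, expanding
the logarithm of the left side at $x_j$ proves (iii).
\owari

\subsection{Real arrangements}

The computation below is of the kind used by Stieltjes and Calogero for
equilibria of charges on a line.

\begin{Prop}
\label{prop:realline}
If $K\subset\bbR$, then $\mu\delta\leq2$.
\end{Prop}

\pf
Otherwise Lemma \ref{lem:power} (iii) holds for $i=1,2$. Put
$$
A_j=\sum_{h\neq j}\frac1{x_j-x_h},\qquad
Q=\sum_j\sum_{h\neq j}\frac1{(x_j-x_h)^2}>0.
$$
We have $\sum_jA_j^2=Q$, since the cross terms belonging to any three
distinct indices cancel. With $z$ running over the points where
$\nu(z)>0$, the two identities give
$$
\sum_z\frac{\nu(z)}{z-x_j}=-\mu A_j,\qquad
\sum_j\sum_z\frac{\nu(z)}{(z-x_j)^2}=\mu Q.
$$
Using partial fractions we obtain
$$
\sum_z\nu(z)\Bigl(\sum_j\frac1{z-x_j}\Bigr)^2
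=\sum_z\nu(z)\sum_j\Bigl(\frac1{(z-x_j)^2}+\frac{2A_j}{z-x_j}\Bigr)
=\mu Q-2\mu Q<0.
$$
This is impossible, as the left side is nonnegative.
\owari

A line of $G_b$ which is not in $\calA$ has $\mu\geq m(b)$. So Theorem
\ref{thm:reallinear} and Proposition \ref{prop:realline} give the
following bound.

\begin{Thm}
\label{thm:realcone}
For a pencil on the complement of a real arrangement, every cone point
satisfies $m(b)\delta<3$.
\end{Thm}

\subsection{$p$-adic arrangements}

\begin{Prop}
\label{prop:padic}
If $K$ embeds in an extension $\bbK$ of $\bbQ_p$ of degree $D$, then
$\mu\delta<p^D(1+\log_p\mu)$.
\end{Prop}

\pf
Let $\calO$ be the ring of integers of $\bbK$, $\varpi$ a uniformizer,
$q$ the size of the residue field and $e$ the ramification index. Note
that $qe\leq p^D$. Put $s=\lfloor\mu\delta/q\rfloor$. It suffices to
prove $s\leq e\log_p\mu$. Suppose not. Then $s\geq1$, and
\begin{equation}
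\label{eq:large}
\mbox{a nonzero integer divisible by $\varpi^s$ has absolute value greater than $\mu$.}
\end{equation}

Regard $\Sigma$ as a subset of $\bbK$. A {\it cluster} is a nonempty
intersection of $\Sigma$ with a disk. A cluster with at least two
elements is the disjoint union of its maximal proper subclusters, which
we call its {\it children}. For a cluster $\Theta$ put
$\nu(\Theta)=\sum_{z\in\Theta}\nu(z)$.

We first show that if $\{x_j\}$ is a child of $\Theta$, then $\varpi^s$
divides $\nu(\Theta')$ for every other child $\Theta'$. After an affine
change of coordinate we may assume that $x_j=0$ and that $\Theta$ has
diameter one. Then $1/z\in\calO$ for every nonzero $z\in\Sigma$, and
$\Theta'$ is the set of $z$ with $1/z\equiv a\pmod\varpi$, for a
certain unit $a$. Choose a system of representatives of
$\calO/\varpi$ which contains $0$ and $a$. By the Chinese remainder
theorem there is $\Psi\in\calO[w]$ of degree less than $qs$ with
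$$
\Psi\equiv1\bmod(w-a)^s,\qquad\Psi\equiv0\bmod(w-a')^s
$$
for all representatives $a'\neq a$. Since $\Psi(0)=0$ and
$\deg\Psi<\mu\delta$, Lemma \ref{lem:power} (iii) gives
$$
0=\sum_{z\neq0}\nu(z)\Psi(1/z)\equiv\nu(\Theta')\pmod{\varpi^s}.
$$

Next we show, by induction on the size, that $\nu(\Theta)>0$ for every
cluster other than the singletons $\{x_j\}$. For the other singletons
this is Lemma \ref{lem:power} (i). If no child of $\Theta$ is one of
the $\{x_j\}$, then $\nu(\Theta)$ is a sum of positive numbers. Suppose
that $\{x_j\}$ is a child. By the previous paragraph and
(\ref{eq:large}), no other child has $\nu=-\mu$. So every other child
has $\nu>0$ by induction, and then $\nu>\mu$ by (\ref{eq:large}). There
is at least one other child, and hence $\nu(\Theta)>0$.

The set $\Sigma$ is itself a cluster with at least two elements, and
$\nu(\Sigma)=-\mu$. This is a contradiction.
\owari

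\begin{Thm}
\label{thm:cone}
There is a constant $B_0(p,D)$, with $B_0(2,D)=O(D2^D)$, such that
$m(b)\leq B_0(p,D)$ for every cone point of every pencil with
$\delta\geq0$, whenever $K$ embeds in an extension of $\bbQ_p$ of
degree at most $D$.
\end{Thm}

\pf
We may assume $m(b)\geq168$. Then $\delta\neq0$, so $\delta\geq1/42$,
and $G_b$ is a union of lines by Theorem \ref{thm:linear}. One of these
lines has multiplicity $\mu\geq m(b)$. Proposition \ref{prop:padic}
gives $\mu<42\,p^D(1+\log_p\mu)$, which bounds $\mu$ as stated.
\owari

\section{Orders of the components}
\label{sec:proof}

\subsection{Uniform boundedness}

We prove Theorem \ref{thm:main}. Suppose that $K$ embeds in an
extension of $\bbQ_p$ of degree at most $D$. An extension of $\bbQ_p$
of degree at most $2D$ contains boundedly many roots of unity. So we
can choose $B\geq B_0(p,D)$, depending only on $p$ and $D$, such that
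$[K(\zeta_N):K]\geq3$ for all $N>B$. For a number field of degree at
most $D$ we take $p=2$. In this case $[K(\zeta_N):K]\leq2$ implies
$\varphi(N)\leq2D$, so we can take $B=O(D2^D)$.

Let $W$ be a component of $\calV_r(\calA)$ which is not an isolated
point of order at most $B$. We claim that
\begin{equation}
\label{eq:coset}
W=f^*(\rho T_f)\quad\mbox{with}\quad s(\rho)\geq r+2.
\end{equation}
If $\dim W>0$, this is Theorem \ref{thm:acm}. If $W=\{\chi\}$, Theorem
\ref{thm:galois} gives $\chi=f^*\rho$ with $s(\rho)\geq r+2$. By
(\ref{eq:lower}) the whole coset $f^*(\rho T_f)$ lies in
$\calV_r(\calA)$, so it equals $W$.

Since $s(\rho)\geq3$ we have $\delta\geq0$. By Theorem \ref{thm:cone},
$\rho(\gamma_b)$ has order at most $B$ at every cone point. The order
of $W$ is the least common multiple of these orders.
\owari

\subsection{The combinatorial formula}
\label{subsec:comb}

We prove Theorem \ref{thm:comb}. Each $T\in\mathcal{T}(\calA)$ is
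$f^*T_f$ for a pencil with $\dim T+1$ punctures. So (\ref{eq:lower})
gives the inequality $\geq$ in (\ref{eq:comb}).

Conversely, let $r=\dim H^1(\sfM,\calL_\chi)$ be positive. If $\chi$
has finite order, this order exceeds $B$, and we apply Theorem
\ref{thm:galois}. If $\chi$ has infinite order, we apply Theorem
\ref{thm:acm}. In both cases $\chi=f^*\rho$ with $s(\rho)\geq r+2$. At
a cone point, $\rho(\gamma_b)$ is a root of unity of order at most $B$
which lies in the image of $\chi$. Hence it is $1$. So $\rho\in T_f$,
and $f$ has at least $r+2$ punctures. Then $f^*T_f$ is a subtorus of
$\calV_1(\calA)$ which contains $\chi$ and has dimension at least
$r+1$. It is contained in some $T\in\mathcal{T}(\calA)$, and
$\dim T-1\geq r$.
\owari

\subsection{Real and rational arrangements}

We prove Theorem \ref{thm:real}. For (i), let $f^*(\rho T_f)$ be a
component of positive dimension, and let $b$ be a cone point. There are
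at least two punctures, so $\delta\geq1-1/m(b)$. Theorem
\ref{thm:realcone} gives $m(b)\leq3$. If $m(b)=3$, there is no other
cone point, since otherwise $\delta\geq7/6$. Hence the order is $1$,
$2$ or $3$.

For (ii), let $\chi\neq1$ have no root of unity of order $2$, $3$ or
$5$ in its image. If $\chi$ has finite order $N$, then $N\geq7$ and
$\varphi(N)\geq3$. So the argument of \S\ref{subsec:comb} applies, once
we check that $\rho$ is trivial at the cone points. Suppose that
$\rho(\gamma_b)\neq1$ at a cone point $b$. All of the $s(\rho)\geq3$
points counted by $s(\rho)$ have $m\geq7$. Then $\delta\geq4/7$ and
$m(b)\delta\geq4$, contrary to Theorem \ref{thm:realcone}. The bound
for isolated points is proved in \S\ref{sec:app}.
\owari

\subsection{Examples}

\begin{Example}\normalfont
Consider the pencil with members
$$
x^m(y^m-z^m),\qquad y^m(z^m-x^m),\qquad z^m(x^m-y^m),
$$
and let $\calA_m$ consist of all their lines except $z=0$. There are
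two punctures and a cone point with $m(b)=m$. This gives the components
of order $m$ found in \cite{suc-tr, coh}. The arrangement $\calA_m$ is
defined over $\bbQ(\zeta_m)$, so the bound in Theorem \ref{thm:main}
has to depend on $D$. The arrangement $\calA_2$ shows that order two
occurs over $\bbQ$.
\end{Example}

\begin{Example}\normalfont
A pencil of degree $d\geq2$ with at least three punctures defines a
multinet \cite{fy}, and it has $\delta\geq1$. By Proposition
\ref{prop:realline}, all multiplicities of such a multinet are at most
two if its lines are real. The pencil above with $m=2$, on the
reflection arrangement of type $B_3$, attains this bound. Over a number
field of degree $D$, the multiplicities are $O(D2^D)$ by Proposition
\ref{prop:padic}.
\end{Example}

\section{Appendix}
\label{sec:app}

Let $\calA$ be defined over $\bbQ$, and let $\chi$ be an isolated point
of $\calV_r(\calA)$, of order $N$. We show that $N\leq20$.

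We may assume $N>6$, so that Theorem \ref{thm:galois} applies. As in
(\ref{eq:coset}), $\{\chi\}=f^*(\rho T_f)$ with $s(\rho)\geq3$. Hence
the number $\epsilon$ of punctures is $0$ or $1$. Let
$N_1\geq\cdots\geq N_t\geq2$ be the orders of the nontrivial values of
$\rho$ at cone points. Then $t+\epsilon\geq3$ and
$N=\lcm(N_1,\ldots,N_t)$. Each $N_i$ divides the corresponding $m(b)$,
so Theorem \ref{thm:realcone} gives
\begin{equation}
\label{eq:enum}
N_1\Bigl(\sum_{i=1}^t\Bigl(1-\frac1{N_i}\Bigr)+\epsilon-2\Bigr)<3.
\end{equation}
If $\epsilon=0$, the values have product one, so each $N_i$ divides the
least common multiple of the others.

\begin{itemize}
\item[(1)] $\epsilon=1$, $t=2$. Then $N_1(1-1/N_2)<4$. Either $N_2=2$
and $N_1\leq7$, or $N_2\in\{3,4\}$ and $N_1\leq5$. So $N\leq20$.

\item[(2)] $\epsilon=1$, $t\geq3$. Then $N_1-1<3$, so $N\leq6$.

\item[(3)] $\epsilon=0$, $t=3$. Then $N=\lcm(N_2,N_3)$ and
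$N_1(1-1/N_2-1/N_3)<4$. If $N_3=2$, then $N_2\leq9$ and $N\leq18$. If
$N_3=3$, then $N_2\leq7$. The value $N_2=7$ would force $N_1=21$, which
violates the inequality, so $N\leq15$. If $N_3\geq4$, then $N_1\leq7$,
and the divisibility condition forces $N_1=N_2=N_3=N$.

\item[(4)] $\epsilon=0$, $t\geq4$. If $N_2=2$, then $N=2$. If
$N_2\geq3$, then (\ref{eq:enum}) gives $N_1\leq5$. The value $N_1=5$
would force $N_2=5$, which violates (\ref{eq:enum}). So $N$ divides
$12$.
\end{itemize}
This completes the proof of Theorem \ref{thm:real}.
\owari

\end{document}
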